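\documentclass[journal]{IEEEtran}
\usepackage{amsmath, amssymb, amsthm, mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Mset}{M^{\textnormal{set}}}
\newcommand{\myqed}{\hfill $\blacktriangle$}
\newcommand{\defeq}{\coloneqq}

\begin{document}

\title{Multiset Codes over Large Alphabets---\\Attaining the Johnson Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study codes whose codewords are multisets of $n$ symbols from an alphabet of size $q$, and which correct $h$ worst-case deletions. A Johnson-type counting argument limits their size to roughly $q^{n-h}h!/n!$. We prove that this size is attained up to a factor $e^{o(n)}$, for all $h$, as soon as $q/n\to\infty$. In the regime $q=\tilde qn$, $h=\tilde hn$ proposed by Kova\v{c}evi\'c and Tan, the optimal rate is therefore $(1-\tilde h)\log(e\tilde q)+\tilde h\log\tilde h+o(1)$ as $\tilde q\to\infty$, and it can be approached with polynomial-time encoding and decoding. For $q=n^\beta$ and $h=n^\alpha$ with $\beta>\min\{2,4-3\alpha\}$, the optimal redundancy is $h\log(eq/h)+o(h)$. The new codes are exponentially larger than the Gilbert--Varshamov bound, than all codes based on sequence numbers and, when less than half of the symbols are deleted, than all codes based on Sidon sets. It also follows that the Johnson bound for binary constant-weight codes, with distance proportional to the weight, has the correct exponent if and only if the relative weight tends to zero.
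\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} a network reorders packets, or when data is kept in a pool of DNA molecules, the receiver obtains only a multiset of symbols. Kova\v{c}evi\'c and Tan \cite{kt} developed a theory of worst-case error correction for this setting. For a fixed number of errors, they determined the size of optimal codes up to a constant factor, by means of Sidon sets. They left open what happens when the number of errors grows with the block-length, and whether Sidon sets remain optimal when the alphabet grows. We address both questions for alphabets that are large compared with the block-length.

\subsection{The channel model}

The input is a multiset of $n$ symbols from an alphabet of size $q$. An adversary may insert, delete, substitute or erase symbols. By \cite[Thm~1 and Rem.~1]{kt}, these impairments are interchangeable: an insertion or an erasure is as harmful as one deletion, and a substitution as two. It therefore suffices to study $M_q(n,h)$, the largest size of a code correcting $h$ deletions. Throughout, $1\le h<n$, logarithms are natural, and
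\begin{equation}
 t\defeq n-h,\qquad J=J_q(n,h)\defeq\frac{q^{t}\,h!}{n!}.
\end{equation}

\subsection{Motivation and earlier work}

Large alphabets are the normal case in both applications. A packet with an $l$-bit payload and a sequence number is a symbol from an alphabet of size about $2^l n$. In the DNA storage model of \cite{heckel}, $q=n^\beta$ with $\beta>1$.

The benchmark is easy to describe. A codeword without repeated symbols has $\binom nt$ subsets of size $t$, and no two codewords may share one. A code consisting of sets thus has at most
\begin{equation}\label{eq:johnson}
 \binom qt\Big/\binom nt\le J
\end{equation}
codewords. This is the Johnson bound for constant-weight codes \cite{johnson}. R\"odl \cite{rodl} proved the conjecture of Erd\H{o}s and Hanani \cite{eh} that it is asymptotically tight for fixed $n$ and $t$; see \cite{kuzjurin} for growing block sizes. When $n$ and $h$ both grow, three kinds of lower bounds are available.

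\subsubsection{Sidon sets}
The Bose--Chowla construction \cite{bc} gives codes whose guaranteed size is roughly $J/h!$ \cite{gs,kt}. A variant based on algebraic curves is given in \cite{xl}, and recent work on Sidon-type multiset codes includes \cite{kreindel1,kreindel2}.

\subsubsection{The Gilbert--Varshamov bound}
This gives roughly $J/\binom nh$. Bounds of this type for the discrete simplex are evaluated in \cite{goyal}.

\subsubsection{Sequence numbers}
Indexing the symbols of a Reed--Solomon or algebraic geometry code gives at most $(q/n)^t$ codewords \cite{ks,ez,kt}.

For $h=\tilde hn$, each of these falls short of $J$ by a factor that is at least exponential in $n$, however large the alphabet is. For $q=n^\beta$ and $h=n^\alpha$ with $\alpha<1$, they miss even the leading term of the redundancy: they give $\min\{\beta,\beta+1-2\alpha\}\,h\log n$, while \eqref{eq:johnson} allows $(\beta-\alpha)\,h\log n$. To our knowledge, neither gap has been closed before.

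\subsection{Main results and paper organization}

Section~\ref{sec:general} extends \eqref{eq:johnson} to codewords with repeated symbols.

Section~\ref{sec:bounds} contains the construction and our main result, Theorem~\ref{thm:main}. It implies that
\begin{equation}\label{eq:intro}
 \log M_q(n,h)=\log J+O\Big(n\Big(\frac nq\Big)^{1/4}\sqrt{\log\frac qn}+\log n\Big)
\end{equation}
uniformly over $h<n\le q/2$. The theorem closes the first gap above as $q/n\to\infty$, and the second whenever $\beta>\min\{2,4-3\alpha\}$.

The construction starts from an algebraic geometry code that is much longer than $n$. A word of this code is transmitted by listing only those coordinates whose values fall in a small prescribed set. Two earlier ideas are close to this one. Gordon, Kuperberg, Patashnik and Spencer \cite{gkps} obtain covering designs by restricting a finite geometry to a subset of its points. Xing \cite{xing} obtains nonlinear codes by selecting atypical words from a coset of an algebraic geometry code.

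Section~\ref{sec:algorithms} gives codes of asymptotically the same rate with polynomial-time encoding and decoding.

Section~\ref{sec:other} compares the result with the three earlier methods. In particular, we bound every code obtained from a Sidon set, including Sidon sets better than any now known.

Section~\ref{sec:conclusion} states what remains open. This includes the case of fixed $h$ with $q$ proportional to $n$.

\section{General properties of multiset codes}\label{sec:general}

\subsection{Basic definitions}

Let $\triangle_n^{q-1}$ be the set of all multisets of size $n$ over the alphabet, with the distance $d_1(U,V)=n-|U\cap V|$. A code $\C\subseteq\triangle_n^{q-1}$ corrects $h$ deletions if and only if no multiset of size $t$ is contained in two codewords. Its \emph{rate} is $\frac1n\log|\C|$, and its \emph{redundancy} is $\log|\triangle_n^{q-1}|-\log|\C|$.

We write $\Mset_q(n,h)$ for the largest size of such a code whose codewords are sets. This is the largest size of a binary code of length $q$, constant weight $n$ and Hamming distance at least $2h+2$. For $q\ge2n$,
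\begin{equation}\label{eq:space}
 |\triangle_n^{q-1}|=\frac{q^n}{n!}e^{O(n^2/q)},\qquad \binom qn=\frac{q^n}{n!}e^{-O(n^2/q)}.
\end{equation}

\subsection{An upper bound}

The \emph{repeated part} of a multiset consists of all copies of those symbols that occur at least twice. Let $Z_m$ be the number of multisets of size $m$ in which no symbol occurs exactly once, and put $w_m\defeq Z_m(n/q)^m$. For $0<u<1$,
\begin{equation}\label{eq:Z}
 \sum_{m\ge0}Z_mu^m=\Big(1+\frac{u^2}{1-u}\Big)^q\le\exp\Big(\frac{qu^2}{1-u}\Big).
\end{equation}

\begin{lemma}\label{lem:repeated}
Let $\C$ correct $h$ deletions, and let $\C_m$ consist of the codewords whose repeated part has size $m$. Then $|\C_m|\le Jw_m$ for $m\le t$, and $\sum_{m>t}|\C_m|\le J(w_t+nw_{t-1})$.
\end{lemma}
\begin{IEEEproof}
Let $m\le t$, and fix the repeated part. The remaining symbols of a codeword form a set of size $n-m$, and no two of these sets share $t-m$ elements. Their number is therefore at most
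\[
 \binom q{t-m}\Big/\binom{n-m}{t-m}\le\frac{q^{t-m}h!}{(n-m)!}\le J\Big(\frac nq\Big)^m.
\]
There are $Z_m$ possible repeated parts, which gives the first claim.

If $m>t$, list the repeated part with equal symbols adjacent, and keep the first $t$ entries. The resulting multiset determines the codeword, and at most one symbol occurs in it exactly once. There are at most $Z_t+qZ_{t-1}=(q/n)^t(w_t+nw_{t-1})$ such multisets. Finally, $(q/n)^t\le J$.
\end{IEEEproof}

\begin{theorem}\label{thm:upper}
For $h<n<q$,
\[
 M_q(n,h)\le(n+2)\,e^{n^2/(q-n)}J.
\]
\end{theorem}
\begin{IEEEproof}
Lemma~\ref{lem:repeated} gives $|\C|\le(n+2)J\sum_mw_m$. Apply \eqref{eq:Z} with $u=n/q$.
\end{IEEEproof}

\section{Multiset codes: Construction and bounds}\label{sec:bounds}

\subsection{Algebraic geometry codes}

We first collect some standard facts. Parts (c) and (d) of the lemma are needed only in Section~\ref{sec:algorithms}.

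\begin{lemma}\label{lem:ag}
Let $\ell$ be a prime, $Q=\ell^2$, and $N\ge1$. There is an integer $0\le g\le5N/\ell$, with $g=0$ if $N\le Q$, and there are linear codes $\D_r\subseteq\F_Q^N$, $0\le r<N$, with the following properties.
\begin{itemize}
\item[(a)] $\dim\D_r\ge r+1-g$.
\item[(b)] Distinct words of $\D_r$ agree in at most $r$ coordinates.
\item[(c)] The projection of $\D_r$ onto any set of at most $r+1-2g$ coordinates is surjective.
\item[(d)] Suppose that a word of $\D_r$ is received with $N_+$ correct coordinates, $N_-$ wrong coordinates, and all others erased. If $N_+-N_->r+g$, the word can be recovered in polynomial time, given generator matrices of $\D_0,\ldots,\D_{N-1}$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
We need a curve over $\F_Q$ of genus $g$ with more than $N$ rational points. If $N\le Q$, take the projective line. Otherwise, choose a prime $s$ with
\[
 12N/(\ell-1)\le s\le24N/(\ell-1).
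\]
Then $s\ne\ell$. The modular curve $X_0(s)$ has genus at most $(s+1)/12$, and at least $(\ell-1)(s+1)/12$ points over $\F_{\ell^2}$ \cite{ogg,tvz}. The first number is at most $5N/\ell$, and the second exceeds $N$.

Choose distinct rational points $P,P_1,\ldots,P_N$. Let $\D_r$ be obtained by evaluating the Riemann--Roch space $\mathcal L(rP)$ at $P_1,\ldots,P_N$. Statements (a)--(c) are the usual bounds on its dimension, distance and dual distance \cite[Ch.~2]{stichtenoth}.

Statement (d) is the basic decoding algorithm \cite{sv}, which we recall. Let $f\in\mathcal L(rP)$ be the transmitted function and $y_i$ the received values. Put $N'=N_++N_-$ and $\nu=\lfloor(N'-r-g-1)/2\rfloor$, so that $\nu\ge N_-$. Solve the linear equations $F(P_i)=y_iE(P_i)$, at the unerased positions, for
\[
 0\ne E\in\mathcal L((\nu+g)P),\qquad F\in\mathcal L((\nu+g+r)P).
\]
A solution exists: let $E$ vanish at the errors and put $F=fE$. For any solution, $F-fE$ has at least $N'-\nu>\nu+g+r$ zeros, so $F=fE$. Hence $y_i=f(P_i)$ wherever $E(P_i)\ne0$. There are more than $r$ such unerased positions, and they determine $f$.
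\end{IEEEproof}

\subsection{Construction based on restricted graphs of codewords}

Fix $A\subseteq\F_Q$ with $|A|=a$, and suppose that $Na\le q$. Regard $\{1,\ldots,N\}\times A$ as a subset of the alphabet. To a vector ${\bf f}\in\F_Q^N$ associate the set
\begin{equation}
 U({\bf f})\defeq\{(i,f_i):f_i\in A\}.
\end{equation}
For a linear code $\D\subseteq\F_Q^N$ and a vector ${\bf c}\in\F_Q^N$, define
\begin{equation}\label{eq:code}
 \C^{(\D,A,{\bf c})}\defeq\{U({\bf f}):{\bf f}\in\D+{\bf c},\ |U({\bf f})|=n\}.
\end{equation}

\begin{theorem}\label{thm:construction}
Suppose that $n\le N$ and that distinct words of $\D$ agree in fewer than $t$ coordinates. Then every code \eqref{eq:code} corrects $h$ deletions. Moreover, with $p=a/Q$,
\begin{equation}\label{eq:lower}
 \Mset_q(n,h)\ge|\D|\binom Nnp^n(1-p)^{N-n}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Each element of $U({\bf f})\cap U({\bf f}')$ comes from a different coordinate in which ${\bf f}$ and ${\bf f}'$ agree. Distinct vectors in the same coset therefore satisfy $|U({\bf f})\cap U({\bf f}')|<t$. This proves the first claim, and shows that the vectors in \eqref{eq:code} give distinct codewords.

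If ${\bf c}$ is uniformly random, then $|U({\bf v}+{\bf c})|$ is binomial with parameters $N$ and $p$, for every ${\bf v}\in\D$. The right side of \eqref{eq:lower} is thus the average size of the code \eqref{eq:code}.
\end{IEEEproof}

\begin{remark}
\textnormal{Both extreme choices of $A$ are known. Taking $A=\F_Q$ and $N=n$ gives the construction by sequence numbers. Taking $A=\{0\}$ and a Reed--Solomon code gives, for suitable cosets, the root sets of polynomials with prescribed leading coefficients; compare \cite{gs} and \cite[Sec.~V-B]{kt}.}

\textnormal{We shall instead choose $Q\approx q/h$, for the following reason. If $\D$ is close to MDS and $N$ is large, then $t$ typical symbols lie on about one word of the coset. That word meets about $Np\approx q/Q$ further symbols. With our choice, it therefore has about $t+h=n$ symbols in all, and the restriction $|U({\bf f})|=n$ costs little.}
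\myqed
\end{remark}

\begin{example}
\textnormal{Let $q=2^{24}$, $n=128$ and $h=64$. Take $a=64$ and a Reed--Solomon code of dimension $64$ with $N=Q=2^{18}$. Theorems~\ref{thm:upper} and~\ref{thm:construction} give
\[
 2^{1111}<M_q(n,h)<2^{1123},
\]
and the Johnson bound for sets is below $2^{1116}$. By comparison, sequence numbers give $2^{1088}$ codewords, the Gilbert--Varshamov bound about $2^{992}$, and the Bose--Chowla bound about $2^{820}$.}
\myqed
\end{example}

\subsection{The size of optimal codes}

Put $z\defeq q/h$, and define the error term
\begin{equation}\label{eq:Delta}
 \Delta\defeq\min\Big\{\frac{n^2}{z},\ \frac{n\sqrt{\log z}}{z^{1/4}}\Big\}+\frac h{z^{1/4}}+\frac{n^2}q+\log n.
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $1\le h<n\le q/2$,
\begin{equation}
 e^{-C\Delta}J\le\Mset_q(n,h)\le M_q(n,h)\le e^{C\Delta}J.
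\end{equation}
\end{theorem}

Since $z\ge q/n$, this implies \eqref{eq:intro}.

\begin{IEEEproof}
The upper bound follows from Theorem~\ref{thm:upper}.

For the lower bound we may assume that $q/n$ exceeds a large absolute constant. Indeed, $J\le q^t/t!\le e^q$, while $\Delta\ge n^2/q$, so the claim is trivial when $q/n$ is bounded. In particular, $z$ is large.

For large $y$, the interval $[y,y+y^{3/4}]$ contains a prime \cite{ingham}. We can therefore choose the square of a prime, $Q$, with
\begin{equation}\label{eq:Q}
 z\le Q\le z(1+3z^{-1/8}).
\end{equation}
Let $a$ be an integer with $1\le a\le q/(4n)$, to be chosen below. Put
\[
 N=\lfloor q/a\rfloor,\qquad p=a/Q,\qquad\lambda=Np.
\]
Then $N\ge4n$, $p\le ah/q\le h/N\le1/4$, and
\begin{equation}\label{eq:Na}
 q(1-1/N)\le Na\le q.
\end{equation}
By \eqref{eq:Q} and \eqref{eq:Na}, we have $\lambda=h(1-\eta)$ with
\[
 0\le\eta\le1/N+3z^{-1/8}\le1/2.
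\]

Apply Theorem~\ref{thm:construction} to the code $\D_{t-1}$ of Lemma~\ref{lem:ag}, which has at least $Q^{t-g}$ words. Since $Q^t\lambda^n=(Na)^t\lambda^h$, we obtain
\begin{equation}\label{eq:ratio}
 \frac{\Mset_q(n,h)}{J}\ge\frac1{Q^{g}}\Big(\frac{Na}q\Big)^t\frac{N!}{(N-n)!\,N^n}\,\frac{\lambda^h(1-p)^N}{h!}.
\end{equation}
We estimate the factors in \eqref{eq:ratio} using $\log(1-x)\ge-x-x^2$, valid for $0\le x\le1/2$, and $h!\le e\sqrt h\,(h/e)^h$:
\begin{align*}
 (Na/q)^t&\ge e^{-2n/N},\\
 N!/\big((N-n)!\,N^n\big)&\ge e^{-2n^2/N},\\
 (1-p)^N&\ge e^{-\lambda-n^2/N},\\
 \lambda^he^{-\lambda}/h!&\ge e^{-h\eta^2}/(e\sqrt h).
\end{align*}
Consequently,
\begin{equation}\label{eq:loss}
 \log\frac J{\Mset_q(n,h)}\le g\log Q+O\Big(\frac{n^2}N+\frac h{z^{1/4}}+\log n\Big).
\end{equation}

It remains to choose $a$. Let $\varepsilon=z^{-1/4}\sqrt{\log z}$, which we may assume to be at most $1/8$.

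First take $a=\lceil\varepsilon q/n\rceil$, which is admissible because $q/n\ge8$. Then $N\le n/\varepsilon$ and $N\ge q/(2a)$, so
\[
 g\log Q=O\Big(\frac{n\log z}{\varepsilon\sqrt z}\Big)=O(n\varepsilon),\qquad
 \frac{n^2}N\le2n\varepsilon+\frac{2n^2}q.
\]
This proves the lower bound whenever the minimum in \eqref{eq:Delta} equals $n\varepsilon$.

Otherwise $n^2/z<n\varepsilon$, so that $z>8n$. Now $a=h$ is admissible. It gives $N=\lfloor z\rfloor\le Q$, hence $g=0$ and $n^2/N=O(n^2/z)$. The lower bound again follows from \eqref{eq:loss}.
\end{IEEEproof}

\subsection{Asymptotics: Linearly growing alphabet}

We now specialize to the regime of the last open problem in \cite[Sec.~VI]{kt}. Define
\begin{equation}
 R^*(\tilde q,\tilde h)\defeq(1-\tilde h)\log(e\tilde q)+\tilde h\log\tilde h.
\end{equation}

\begin{corollary}\label{cor:linear}
Let $\tilde q\ge2$ and $0<\tilde h<1$. As $n\to\infty$, the upper and the lower limit of $\frac1n\log M_{\lfloor\tilde qn\rfloor}(n,\lfloor\tilde hn\rfloor)$ are both
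\[
 R^*(\tilde q,\tilde h)+O\big(\tilde q^{-1/4}\sqrt{\log\tilde q}\big),
\]
with an absolute implied constant.
\end{corollary}
\begin{IEEEproof}
By Stirling's formula, $\frac1n\log J\to R^*(\tilde q,\tilde h)$. Apply \eqref{eq:intro}.
\end{IEEEproof}

\begin{remark}
\textnormal{Suppose that the $h$ deleted symbols are chosen at random. A code consisting of $M$ sets is then decoded correctly with average probability at most $\binom qt/\big(M\binom nt\big)\le J/M$. Thus, for such codes, adversarial deletions cost only $o(1)$ more per symbol than random ones as $\tilde q\to\infty$.}
\myqed
\end{remark}

\subsection{Asymptotics: Polynomially growing alphabet}

\begin{corollary}\label{cor:poly}
Let $q=n^{\beta+o(1)}$ and $h=n^{\alpha+o(1)}$, where $0<\alpha\le1$ and $\beta>\min\{2,4-3\alpha\}$. The least redundancy of a multiset code correcting $h$ deletions is
\[
 h\log(eq/h)+o(h).
\]
\end{corollary}
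\begin{IEEEproof}
The two terms in the minimum in \eqref{eq:Delta} are
\[
 h\,n^{2-\beta+o(1)}\quad\text{and}\quad h\,n^{(4-3\alpha-\beta)/4+o(1)},
\]
so the minimum is $o(h)$. The hypothesis also gives $\beta>2-\alpha$, whence $n^2/q=o(h)$. Thus $\Delta=o(h)$. By Theorem~\ref{thm:main} and \eqref{eq:space}, the least redundancy is $\log(q^h/h!)+o(h)$.
\end{IEEEproof}

\subsection{Connections to constant-weight codes}

For constant-weight codes, the condition $q/n\to\infty$ is also necessary. The necessity follows from classical bounds; the sufficiency is the new part.

\begin{corollary}\label{cor:cw}
Let $n\to\infty$, $q\ge2n$, and $h/n\to\tilde h\in(0,1)$. Then
\[
 \Mset_q(n,h)=e^{-o(n)}\binom qt\Big/\binom nt
\]
if and only if $q/n\to\infty$.
\end{corollary}
\begin{IEEEproof}
Sufficiency follows from Theorem~\ref{thm:main} and \eqref{eq:johnson}.

For necessity, pass to a subsequence on which $q/n$ is bounded. Then $t'=\min\{t,\lfloor h^2/q\rfloor\}$ is of order $n$. Put $j=t-t'$.

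The second Johnson bound \cite{johnson} states that a family of $k$-subsets of a $v$-set, with pairwise intersections of size at most $\mu<k^2/v$, has at most $v(k-\mu)/(k^2-v\mu)$ members. Apply it to the codewords containing a given $j$-set, after removing that set. Here $v=q-j$, $k=h+t'$ and $\mu=t'-1$, so $k^2-v\mu\ge q$. There are thus at most $n$ such codewords. Double counting gives
\[
 \Mset_q(n,h)\le n\binom qj\Big/\binom nj\le n\Big(\frac nq\Big)^{t'}\binom qt\Big/\binom nt,
\]
and $(n/q)^{t'}\le2^{-t'}$ is exponentially small in $n$.
\end{IEEEproof}

\section{Encoding and decoding}\label{sec:algorithms}

Theorem~\ref{thm:construction} uses only exponentially rare words of a coset, and offers no way to enumerate them. The encoder described next produces such words by prescribing slightly fewer than $t$ symbols and interpolating, as in Prange's information-set method \cite{prange}. The remaining symbols of $U({\bf f})$ then behave like \emph{random insertions}. Once the receiver has recovered ${\bf f}$, a concatenated code \cite{forney} separates them from the prescribed symbols.

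\begin{theorem}\label{thm:efficient}
Fix $0<\tilde h<1$ and $\epsilon>0$. For every sufficiently large $\tilde q$, and then every sufficiently large $n$, there is a multiset code of length $n$ over $\lfloor\tilde qn\rfloor$ symbols with rate at least $R^*(\tilde q,\tilde h)-\epsilon$. It has deterministic encoding and decoding algorithms running in time polynomial in $n$. The decoder corrects every combination of insertions, deletions, erasures and substitutions with
\[
 h_{\textnormal{ins}}+h_{\textnormal{del}}+h_{\textnormal{ers}}+2h_{\textnormal{sub}}\le\tilde hn.
\]
\end{theorem}

The algorithms are given the generator matrices from Lemma~\ref{lem:ag}, which have polynomial total size. The constants in their running times depend on $\tilde q$.

\begin{IEEEproof}
In this proof, $O(\cdot)$ and $o(\cdot)$ refer to $\tilde q\to\infty$ with $\tilde h$ fixed, and $n$ is large in terms of $\tilde q$.

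\emph{Parameters.} Put
\begin{gather*}
 \theta=\tilde q^{-1/9},\qquad\delta=\theta/2,\qquad K=\lceil\tilde q\rceil,\qquad m=\lfloor n/K\rfloor,\\
 d=\lceil K\tilde q^{1/4}\rceil,\qquad a=\lfloor K\tilde q/d\rfloor,\qquad N=md,\\
 s=\lfloor(1-\tilde h-\theta)K\rfloor,\qquad s'=\lfloor(1+3\theta)K\rfloor.
\end{gather*}
Then $Na\le\lfloor\tilde qn\rfloor$. As in \eqref{eq:Q}, choose the square of a prime
\[
 Q=\big(1+O(\tilde q^{-1/8})\big)\,\tilde q/(\tilde h+3\theta).
\]
Fix $A\subseteq\F_Q$ of size $a$, and put $p=a/Q$. With $g$ as in Lemma~\ref{lem:ag},
\begin{equation}\label{eq:par}
 p=o(\theta),\quad dp=(\tilde h+3\theta+o(\theta))K,\quad g=o(\theta)\,n.
\end{equation}
We use the code $\D_r\subseteq\F_Q^N$ with $r=ms+d+2g$. By \eqref{eq:par},
\begin{equation}\label{eq:margin}
 r+g<(1-\tilde h)n.
\end{equation}
Divide its coordinates into $m$ blocks of length $d$.

\emph{Inner code.} For ${\bf v}\in\F_Q^d$, let $I({\bf v})=\{i:v_i\in A\}$. Suppose that ${\bf v}$ has prescribed values from $A$ on an $s$-set $S$, and is uniformly random elsewhere. Then $I({\bf v})$ contains $S$, and contains each other coordinate independently with probability $p$. Its size has mean $(1+2\theta+o(\theta))K$ and variance $O(K)$. By Chebyshev's inequality,
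\begin{equation}\label{eq:hits}
 (1+\theta)K\le|I({\bf v})|\le s'
\end{equation}
fails with probability $O(1/(K\theta^2))$, which is at most $\delta/4$.

Draw a list of $2\Lambda$ independent uniform $s$-subsets of $\{1,\ldots,d\}$, where
\[
 \Lambda=\Big\lfloor\frac\delta8\binom ds\Big/\binom{s'}s\Big\rfloor.
\]
Call ${\bf v}$ \emph{bad} for an entry $S$ of the list if \eqref{eq:hits} fails, or if $I({\bf v})$ contains another entry. Averaged over the list, the probability of this event is at most
\[
 \frac\delta4+2\Lambda\binom{s'}s\Big/\binom ds\le\frac\delta2.
\]
By Markov's inequality, some list has $\Lambda$ entries for which the probability is at most $\delta$. These entries are necessarily distinct; denote their set by $\mathcal S$. The list does not depend on $n$, and can be found by exhaustive search.

Let $\Sigma=\{(S,{\bf y}):S\in\mathcal S,\ {\bf y}\in A^S\}$. We have
\[
 a^s\binom ds\Big/\binom{s'}s\ge\frac{((d-s)a)^s\,(s'-s)!}{s'!},
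\]
where $(d-s)a=(1-o(1))K\tilde q$. Stirling's formula and $\theta\log\tilde q=o(1)$ now give
\begin{equation}\label{eq:Sigma}
 \log|\Sigma|\ge K\big(R^*(\tilde q,\tilde h)-o(1)\big).
\end{equation}

\emph{Outer code.} Choose the square of a prime $Q'\in[|\Sigma|/4,|\Sigma|]$, and identify $\F_{Q'}$ with a subset of $\Sigma$. Apply Lemma~\ref{lem:ag} over $\F_{Q'}$ with length $m$. Its genus is $g'=o(\delta)m$. The code of degree $m-2\lceil\delta m\rceil-g'-1$ has dimension at least $(1-3\delta)m$, and efficiently corrects $\delta m$ errors. Its words are our messages. By \eqref{eq:Sigma}, the rate is at least $R^*(\tilde q,\tilde h)-o(1)$.

\emph{Encoding.} Given a message $((S_1,{\bf y}_1),\ldots,(S_m,{\bf y}_m))$, consider the affine space of words ${\bf f}\in\D_r$ which, for each $u$, take the values ${\bf y}_u$ on the subset $S_u$ of block $u$. By Lemma~\ref{lem:ag}(c), this space is nonempty. Moreover, a uniformly random member is uniform on the unprescribed coordinates of any one block. The expected number of bad blocks is therefore at most $\delta m$.

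We find a member with at most $\delta m$ bad blocks by the method of conditional expectations, fixing the coordinates of an affine parametrization one at a time. Each conditional probability is computed by projecting the current affine space onto one block, and listing the at most $Q^d$ points of the projection. This takes time polynomial in $n$.

By \eqref{eq:hits}, the resulting word satisfies
\[
 |U({\bf f})|\ge(1-\delta)(1+\theta)mK\ge n.
\]
Transmit the first $n$ elements of $U({\bf f})$.

\emph{Decoding.} Discard erased symbols and symbols outside $\{1,\ldots,N\}\times A$. If exactly one distinct value is received for coordinate $i$, assign that value to it. Otherwise, erase the coordinate.

Score a coordinate $+1$ if it is correct, $-1$ if it is wrong, and $0$ if it is erased. Without noise, the total score is $n$. One insertion or deletion changes it by at most $1$, since a coordinate cannot pass from correct to wrong, or back, in one such step. Hence $N_+-N_-\ge(1-\tilde h)n$. By \eqref{eq:margin} and Lemma~\ref{lem:ag}(d), we recover ${\bf f}$.

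If the restriction ${\bf v}$ of ${\bf f}$ to block $u$ is not bad, then $S_u$ is the only member of $\mathcal S$ contained in $I({\bf v})$. We can thus read off $(S_u,{\bf y}_u)$ correctly in all but at most $\delta m$ blocks. The outer decoder corrects the rest.
\end{IEEEproof}

\section{Other constructions of multiset codes}\label{sec:other}

\subsection{Construction based on Sidon sets}

A subset $B=\{b_1,\ldots,b_q\}$ of a finite Abelian group $G$ is a $B_h$ set if a sum of $h$ of its elements determines the multiset of summands. For $b\in G$, the multisets of $n$ elements of $B$ with sum $b$ form a code $\C^{(G,B,b)}$ correcting $h$ deletions \cite[Sec.~IV-A]{kt}.

Lower bounds on $|G|$ control the average size of these codes over $b$. The next theorem controls each of them.

\begin{theorem}\label{thm:sidon}
For all $\gamma\in(0,1/2)$ and $\epsilon>0$ there is a constant $C_0$ with the following property. If
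\[
 C_0\Big(\frac{n^2}q+\log q\Big)\le h\le\Big(\frac12-\gamma\Big)n,
\]
then every $B_h$ set $B$ of size $q$ in a finite Abelian group $G$, and every $b\in G$, satisfy
\[
 |\C^{(G,B,b)}|\le2^{-(1-\epsilon)h}J.
\]
\end{theorem}

In particular, for fixed $\tilde h<1/2$ and large $\tilde q$, all these codes are exponentially smaller than optimal ones.

\begin{IEEEproof}
Here $o(\cdot)$ refers to $C_0\to\infty$, uniformly in the other parameters except $\gamma$. The hypothesis gives $\rho\defeq q/n\ge2C_0$. It also gives $n^2/(q-n)=o(h)$ and $n\le q=e^{o(h)}$.

Let $\pi_k$ be the largest probability with which a sum of $k$ independent uniform elements of $B$ takes any one value. We first show that
\begin{equation}\label{eq:atom}
 \pi_k\le2^{-h+o(h)}\,h!/q^h\qquad\text{for }k\ge(1-\gamma)n.
\end{equation}
Such $k$ satisfy $k/2\ge h+\gamma n/2\ge(1+\gamma)h$.

For a uniformly random character $\chi$ of $G$, put
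\[
 Y=\frac1q\Big|\sum_{i=1}^q\chi(b_i)\Big|^2\in[0,q].
\]
Fourier inversion gives $\pi_k\le\E(Y/q)^{k/2}$.

Define $Y'$ in the same way, with independent uniform points of the unit circle in place of the $\chi(b_i)$. The number $q^j\E(Y')^j$ counts pairs of $j$-tuples of indices that are rearrangements of each other. Thus $\E(Y')^j\le j!$ for every $j$. The number $q^j\E Y^j$ counts pairs of $j$-tuples of elements of $B$ with equal sums. By the $B_h$ property, $\E Y^j=\E(Y')^j$ for $j\le h$.

Let $r=\lfloor h/2\rfloor$, and let $L_r$ be the Laguerre polynomial of degree $r$. Its leading coefficient is $(-1)^r/r!$, its zeros lie in $(0,4r+3)$, and $L_r(y)^2\le e^y$ for $y\ge0$ \cite[Secs.~5.1, 6.31, 7.21]{szego}. With $\vartheta=1-1/h$, we get
\begin{equation}\label{eq:laguerre}
 \E L_r(\vartheta Y)^2=\E L_r(\vartheta Y')^2\le\E e^{\vartheta Y'}\le\frac1{1-\vartheta}=h.
\end{equation}

Recall that $z=q/h\ge\rho$, and put $Y_0=hz^{\gamma/4}$. If $Y\ge Y_0$, then
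\[
 r!\,|L_r(\vartheta Y)|\ge(\vartheta Y-4r-3)^r\ge Y^re^{-o(h)}.
\]
Since $(Y/q)^{k/2}\le(Y/q)^{2r}$, it follows from \eqref{eq:laguerre} that this event contributes at most
\[
 q^{-2r}(r!)^2\,h\,e^{o(h)}=2^{-h+o(h)}\,h!/q^h
\]
to $\E(Y/q)^{k/2}$. The event $Y<Y_0$ contributes at most
\[
 z^{-(1-\gamma/4)(1+\gamma)h}\le z^{-(1+\gamma/2)h}\le2^{-h}\,h!/q^h,
\]
because $h!/q^h\ge(ez)^{-h}$ and $z$ is large. This proves \eqref{eq:atom}.

Now classify the codewords by the size $m$ of their repeated part. Suppose that $m\le\gamma n$, and fix that part. The remaining symbols form a set of size $k=n-m$ with a prescribed sum. There are at most
\[
 \frac{q^k}{k!}\,\pi_k\le\frac{q^n}{n!}\Big(\frac nq\Big)^m\pi_k
\]
such sets. By \eqref{eq:atom} and \eqref{eq:Z}, the number of codewords with $m\le\gamma n$ is at most
\[
 2^{-h+o(h)}J\sum_mw_m=2^{-h+o(h)}J.
\]

For the others, \eqref{eq:Z} with $u=\rho^{-1/2}$ gives
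\[
 \sum_{m\ge\gamma n}w_m\le\rho^{-\gamma n/2}\sum_mZ_m\rho^{-m/2}\le\rho^{-\gamma n/2}e^{2n}.
\]
Since $t-1\ge\gamma n$, Lemma~\ref{lem:repeated} bounds their number by $(n+2)\rho^{-\gamma n/2}e^{2n}J$. This is at most $2^{-h}J$ when $\rho$ is large.
\end{IEEEproof}

\subsection{Construction based on sequence number prefixes}

A code with sequence numbers and $\tilde q$ possible payloads is determined by its first $t$ payloads, so its rate is at most $(1-\tilde h)\log\tilde q$. By Corollary~\ref{cor:linear}, the optimal rate exceeds this by
\[
 1-\tilde h+\tilde h\log\tilde h+o(1)\qquad(\tilde q\to\infty).
\]
The limit is positive for every $\tilde h<1$. The advantage over sequence numbers found in \cite[Sec.~V-A]{kt} for fixed $h$ thus persists, over large alphabets, for every fraction of deleted symbols.

\subsection{The Gilbert--Varshamov bound}

Let $q\ge4n$. Every ball of radius $h$ in $\triangle_n^{q-1}$ has at most $\binom nh\binom{q+h-1}h$ points. A ball centered at a set has at least $\binom nh\binom{q-n}h$ points. By \eqref{eq:space}, the Gilbert--Varshamov bound therefore equals
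\[
 J\binom nh^{-1}e^{O(n^2/q)},
\]
whether it is computed with the largest or with the average ball.

Kova\v{c}evi\'c and Tan expected that this bound would not be tight for $h=\tilde hn$. Corollary~\ref{cor:linear} confirms this for large $\tilde q$ and identifies the deficit in rate. It tends to the binary entropy $-\tilde h\log\tilde h-(1-\tilde h)\log(1-\tilde h)$.

\section{Concluding remarks and further work}\label{sec:conclusion}

When $q/n\to\infty$, the optimal rate of multiset codes is now known to within $o(1)$ per symbol, for every number of worst-case errors. The following problems are not settled by our results.
\begin{itemize}
\item Determine the exact rate for fixed $\tilde q$ and $\tilde h$, or at least the true order of the error term in Corollary~\ref{cor:linear}. Our exponent $1/4$ comes from balancing the genus of the curve against the loss from allowing only one symbol per coordinate.
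\item Decide whether Corollary~\ref{cor:poly} extends to all $\beta>2-\alpha$.
\item Decide whether Sidon sets are optimal for fixed $h\ge2$ and $q=\tilde qn$, or for codes in the lattices $A_m$, as asked in \cite{kt}. Our construction needs sparse codewords, and gives no improvement in these two settings.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{kt} M. Kova\v{c}evi\'c and V. Y. F. Tan, ``Codes in the space of multisets---coding for permutation channels with impairments,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, pp.~5156--5169, 2018.

\bibitem{heckel} R. Heckel, I. Shomorony, K. Ramchandran, and D. N. C. Tse, ``Fundamental limits of DNA storage systems,'' in \emph{Proc. IEEE ISIT}, 2017.

\bibitem{johnson} S. M. Johnson, ``A new upper bound for error-correcting codes,'' \emph{IRE Trans. Inf. Theory}, vol.~8, pp.~203--207, 1962.

\bibitem{rodl} V. R\"odl, ``On a packing and covering problem,'' \emph{European J. Combin.}, vol.~6, pp.~69--78, 1985.

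\bibitem{eh} P. Erd\H{o}s and H. Hanani, ``On a limit theorem in combinatorial analysis,'' \emph{Publ. Math. Debrecen}, vol.~10, pp.~10--13, 1963.

\bibitem{kuzjurin} N. N. Kuzjurin, ``On the difference between asymptotically good packings and coverings,'' \emph{European J. Combin.}, vol.~16, pp.~35--40, 1995.

\bibitem{bc} R. C. Bose and S. Chowla, ``Theorems in the additive theory of numbers,'' \emph{Comment. Math. Helv.}, vol.~37, pp.~141--147, 1962.

\bibitem{gs} R. L. Graham and N. J. A. Sloane, ``Lower bounds for constant weight codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~26, pp.~37--43, 1980.

\bibitem{xl} C. Xing and J. Ling, ``A construction of binary constant-weight codes from algebraic curves over finite fields,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.

\bibitem{kreindel1} A. Kreindel, I. Barouch Essayag, and A. L. Zabokritskiy, ``Multiset deletion codes: Cyclic syndrome constructions, bounds, and exact results,'' arXiv:2601.05636, 2026.

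\bibitem{kreindel2} A. Kreindel, I. Barouch Essayag, and A. L. Zabokritskiy, ``Polynomial constructions and deletion-ball geometry for multiset deletion codes,'' arXiv:2603.18322, 2026.

\bibitem{goyal} K. Goyal, D. T. Dao, M. Kova\v{c}evi\'c, and H. M. Kiah, ``Gilbert--Varshamov bound for codes in $L_1$ metric using multivariate analytic combinatorics,'' \emph{IEEE Trans. Inf. Theory}, vol.~71, 2025.

\bibitem{ks} W. H. Kautz and R. C. Singleton, ``Nonrandom binary superimposed codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~10, pp.~363--377, 1964.

\bibitem{ez} T. Ericson and V. A. Zinoviev, ``An improvement of the Gilbert bound for constant weight codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, pp.~721--723, 1987.

\bibitem{gkps} D. M. Gordon, G. Kuperberg, O. Patashnik, and J. H. Spencer, ``Asymptotically optimal covering designs,'' \emph{J. Combin. Theory Ser. A}, vol.~75, pp.~270--280, 1996.

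\bibitem{xing} C. Xing, ``Nonlinear codes from algebraic curves improving the Tsfasman--Vl\u{a}du\c{t}--Zink bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, pp.~1653--1657, 2003.

\bibitem{ogg} A. P. Ogg, ``Hyperelliptic modular curves,'' \emph{Bull. Soc. Math. France}, vol.~102, pp.~449--462, 1974.

\bibitem{tvz} M. A. Tsfasman, S. G. Vl\u{a}du\c{t}, and T. Zink, ``Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound,'' \emph{Math. Nachr.}, vol.~109, pp.~21--28, 1982.

\bibitem{stichtenoth} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed. Springer, 2009.

\bibitem{sv} A. N. Skorobogatov and S. G. Vl\u{a}du\c{t}, ``On the decoding of algebraic-geometric codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, pp.~1051--1060, 1990.

\bibitem{ingham} A. E. Ingham, ``On the difference between consecutive primes,'' \emph{Quart. J. Math.}, vol.~8, pp.~255--266, 1937.

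\bibitem{prange} E. Prange, ``The use of information sets in decoding cyclic codes,'' \emph{IRE Trans. Inf. Theory}, vol.~8, pp.~5--9, 1962.

\bibitem{forney} G. D. Forney, Jr., \emph{Concatenated Codes}. MIT Press, 1966.

\bibitem{szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
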